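\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Haus}{\mathscr H}

\begin{document}
\title{Sharp Fourier decay for Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of O.S. Iva\v{s}ev-Musatov, square summability is the only obstruction to a regular rate of Fourier decay for singular measures on the circle. We prove a counterpart in each dimension $0<s<d$. If $\omega$ is nonincreasing and doubling, then there is a compact set $E\subset\mathbb R^d$ with $0<\Haus^s(E)<\infty$ such that the Fourier transform of $\Haus^s|_E$ is $O(|\xi|^{-s/2}\omega(|\xi|))$ precisely when
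\[
\int_1^\infty \omega(t)^2\,\frac{\dif t}{t}=\infty .
\]
The case $\omega=1$ solves a problem of R. Fraser and T. Nguyen, which originates in a question of T. Mitsis, and shows that their conjecture fails for every non-integer $s$. We also treat general gauge functions.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Let $\mu$ be a finite positive Borel measure on $\mathbb R^d$ with Fourier transform
\[
\widehat\mu(\xi)=\int e(-\xi\cdot x)\dif\mu(x),\qquad e(t)=e^{2\pi i t},
\]
and let $0<s<d$. An \emph{$s$-set} is a Borel set $E$ with Hausdorff measure $0<\Haus^s(E)<\infty$. Such a set has zero $s$-capacity \cite[Theorem 8.7]{Mattila1995}. Consequently every nonzero $\mu$ carried by it has infinite energy:
\begin{equation}\label{eq:energy}
\iint\frac{\dif\mu(x)\dif\mu(y)}{|x-y|^s}=c_{d,s}\int|\widehat\mu(\xi)|^2|\xi|^{s-d}\dif\xi=\infty .
\end{equation}
The best power decay that can occur on an $s$-set is therefore
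\begin{equation}\label{eq:endpoint}
|\widehat\mu(\xi)|\le C|\xi|^{-s/2}.
\end{equation}
For $s=d-1$ it is attained by surface measure on the sphere.

For fractional $s$, R. Salem \cite{Salem} constructed sets of dimension $s$ on which \eqref{eq:endpoint} holds with an arbitrarily small loss in the exponent. Random constructions reduce the loss to a logarithm, see J.-P. Kahane \cite{Kahane}, and P. Shmerkin and V. Suomala \cite{SS} for Ahlfors regular examples. X. Chen \cite{Chen} obtained \eqref{eq:endpoint} without loss on subsets of the line of Hausdorff dimension $s$, see also X. Chen and A. Seeger \cite{ChenSeeger}. There the logarithm reappears in the size of the set, and finiteness of $\Haus^s$ is not obtained.

T. Mitsis \cite{Mitsis} asked for which $s$ estimate \eqref{eq:endpoint} is compatible with a ball condition of the same exponent. Starting from this question, R. Fraser and T. Nguyen \cite[Problems 1.2 and 1.3]{FN} posed the following problems. For which $s$ does some $s$-set support a nonzero measure satisfying \eqref{eq:endpoint}? For which gauge functions $h$ does some set with $0<\Haus^h(E)<\infty$ support a nonzero measure satisfying
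\begin{equation}\label{eq:gauge}
|\widehat\mu(\xi)|\le C\sqrt{h(1/|\xi|)},\qquad |\xi|\ge1\,?
\end{equation}
They conjectured that this happens only when $h$ is an integer power.

Two related results suggest a different answer. O.S. Iva\v{s}ev-Musatov \cite{IM} showed that every sufficiently regular sequence that is not square summable dominates the Fourier coefficients of a singular measure, see also T.W. K\"orner \cite{Korner}. N. Dobronravov \cite{Dob} showed that the integral condition $\widehat\mu\in L^{2d/s}$ can hold for a measure on a set of finite $\Haus^s$ measure.

We prove that \eqref{eq:endpoint} holds on some compact $s$-set for all $d$ and all $0<s<d$, with $\mu$ equal to Hausdorff measure on that set. In fact, \eqref{eq:energy} is the only obstruction to a regular improvement of \eqref{eq:endpoint}. For instance, the rate $|\xi|^{-s/2}(\log|\xi|)^{-b}$ occurs on an $s$-set if and only if $b\le1/2$. This is Theorem~\ref{thm:main}. Theorem~\ref{thm:gauges} shows that \eqref{eq:gauge} can be achieved for all regular gauges of positive dimension and for some of dimension zero, but not for all gauges. Our measures satisfy $\mu(B(x,r))\le Cr^s$. We do not obtain the matching lower bound, so the Ahlfors regular form of Mitsis' question is not settled here.

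The construction replaces a smooth density by a sum of small bumps and then repeats this step, a scheme familiar from R. Kaufman \cite{Kaufman}. Within one step we use bumps of many different diameters, an idea that also underlies \cite{Dob}. If the bumps of diameter $r$ carry a proportion $\varepsilon$ of the mass, they cause a Fourier error of order $\sqrt{\varepsilon r^s}$. The proportions add up over the scales, whereas the errors form a geometric series. Section~\ref{sec:points} provides the centres of the bumps and Section~\ref{sec:construction} contains the construction. Section~\ref{sec:obstruction} gives an obstruction for very slowly decaying gauges.

Throughout, $h$ and $\omega$ are functions with the following properties.
\begin{enumerate}
\item The function $h:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, with $h(0)=0$ and $h(1)=1$. The quotient $h(r)/r^d$ is nonincreasing and tends to infinity as $r\to0$.
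\item The function $\omega:[1,\infty)\to(0,1]$ is nonincreasing, $\omega(1)=1$, and $\inf_t\omega(2t)/\omega(t)>0$.
\end{enumerate}
If $h(r)/r^d$ stayed bounded, $\Haus^h$ would be a multiple of Lebesgue measure and a ball would satisfy \eqref{eq:gauge}. By (2) there are constants $C,D\geq0$ such that $\omega(t)\le C\lambda^D\omega(\lambda t)$ for $\lambda,t\ge1$.

The measure $\Haus^h$ is defined through the sums $\sum h(\diam U_j)$ over covers by arbitrary sets, and $\Haus^s$ corresponds to $h(r)=r^s$. We write $|U|$ for Lebesgue measure, $U^\tau$ for the open $\tau$-neighbourhood of $U$, and $\Omega=(0,1)^d$. A nonnegative function $f$ is identified with the measure $f\dif x$, so that $f(U)=\int_Uf$. Constants implied by $\lesssim$ depend only on $d,h,\omega$, unless stated otherwise.

Define radii $r_i$ for $i\ge0$ and numbers $\kappa_i$ for $i\ge1$ by
\[
h(r_i)=2^{-i},\qquad r_i=2^{-i\kappa_i}.
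\]
Thus $\kappa_i=1/s$ when $h(r)=r^s$. Property (1) gives
\begin{equation}\label{eq:radii}
(r_{i+1}/r_i)^d\le1/2,\qquad r_i^d\le2^{-i},\qquad\kappa_i\ge1/d .
\end{equation}
For finite signed measures $\nu$ we use the norm
\[
\|\nu\|=\sup_{\xi\in\mathbb R^d}\frac{|\widehat\nu(\xi)|}{g(\xi)},\qquad
g(\xi)=\omega(1+|\xi|)\,h\Big(\frac1{1+|\xi|}\Big)^{1/2}.
\]
Since $(1+|\xi|)^{-D-d/2}\lesssim g(\xi)\le1$, every smooth compactly supported function $f$ satisfies $\widehat f(\xi)=o(g(\xi))$ as $|\xi|\to\infty$.

\section{Point sets with small exponential sums}\label{sec:points}

For $p$ independent random points, the usual bound for the exponential sums up to frequency $N$ is $\sqrt{p\log N}$. This logarithm would spoil the sharp form of our result. We therefore use the sets of R.C. Bose and S. Chowla \cite{BC}, which J. Andersson \cite{Andersson} applied to power sum problems of H.L. Montgomery \cite{Montgomery}. We randomize them in order to control clusters of points. The input from number theory is the following estimate of Weil type, due to N.M. Katz \cite{Katz}.

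\begin{lem}\label{lem:katz}
Let $p$ be a prime, let $m\ge2$, and let $\theta$ satisfy $\mathbb F_{p^m}=\mathbb F_p(\theta)$. For every nontrivial character $\chi$ of the multiplicative group of $\mathbb F_{p^m}$,
\[
\Big|\sum_{u\in\mathbb F_p}\chi(\theta+u)\Big|\le(m-1)\sqrt p .
\]
\end{lem}

Below, $\dist$ is the distance on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

\begin{lem}\label{lem:points}
Let $0<\beta<d$. There is a constant $C=C(d,\beta)$ with the following property. For every prime $p$ and every integer $N\ge p$ there are random points $x_1,\dots,x_p\in\mathbb T^d$ such that:
\begin{enumerate}[(a)]
\item For every outcome and all $k\in\mathbb Z^d$ with $0<|k|_\infty\le N$,
\[
\Big|\sum_{u=1}^p e(k\cdot x_u)\Big|\le C\,\frac{\log N}{\log p}\,\sqrt p .
\]
\item For every outcome and every cube $Q$ of side $t\ge1/N$,
\[
\#\{u:x_u\in Q\}\le C(1+pt^{d-\beta}).
\]
\item The law of each $x_u$ has density at most $2$, and $\mathbb P(\dist(x_u,x_v)\le t)\le Ct^d$ for $u\ne v$ and $t\ge1/N$.
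\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $J\ge2$ with $\beta J\ge d+1$, and let $L\ge4$ be large in terms of $d$ and $J$. Let $m$ be the least integer with $p^m\ge N^L$. Then $m\ge4$ and $m-1\le L\log N/\log p$. Put $M=p^m-1$ and fix a generator $\zeta$ of the multiplicative group of $\mathbb F_{p^m}$.

Choose independently and uniformly an element $\theta\in\mathbb F_{p^m}$ of degree $m$ over $\mathbb F_p$, a vector $z\in(\mathbb Z/M\mathbb Z)^d$, and a point $y\in\mathbb T^d$. The proper subfields contain at most $2p^{m/2}$ elements, so there are at least $p^m/2$ choices for $\theta$. Define $\lambda_u\in\mathbb Z/M\mathbb Z$ and $x_u\in\mathbb T^d$ by
\[
\zeta^{\lambda_u}=\theta+u,\qquad x_u=y+\lambda_uz/M,\qquad u=1,\dots,p .
\]
If $k\cdot z\not\equiv0\pmod M$, then $\zeta^\lambda\mapsto e(\lambda\,k\cdot z/M)$ is a nontrivial character, and Lemma~\ref{lem:katz} gives the inequality in (a). For fixed $k$ with $0<|k|_\infty\le N$, the probability that $k\cdot z\equiv0$ is at most $N/M$. Hence (a) fails with probability at most $(2N+1)^dN/M\le1/4$.

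Let $u_1,\dots,u_j$ be distinct, where $j\le J$, and let $k_1,\dots,k_j\in\mathbb Z^d$ satisfy $|k_l|_\infty\le N$ and not all vanish. Averaging over $y$ and $z$ gives
\[
\Big|\mathbb E\,e\Big(\sum_lk_l\cdot x_{u_l}\Big)\Big|\le\mathbb P\Big(\sum_l\lambda_{u_l}k_l\equiv0\bmod M\Big).
\]
A suitable coordinate of this congruence says that $\prod_l(\theta+u_l)^{n_l}=1$, with integers $|n_l|\le N$ that are not all zero. By unique factorization in $\mathbb F_p[X]$, this is a nontrivial polynomial equation for $\theta$ of degree at most $JN$. The probability is therefore at most $2JN/p^m$.

For a cube $Q$ of side $t\ge1/N$, a product of Fej\'er kernels yields a trigonometric polynomial $T\ge\mathbf 1_Q$ of degree at most $N$ in each variable and with mean at most $C_dt^d$. As $T\geq0$, all its coefficients are bounded by the mean. Expanding $\prod_lT(x_{u_l})$, we obtain
\begin{equation}\label{eq:indep}
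\mathbb P(x_{u_1},\dots,x_{u_j}\in Q)\le(C_dt^d)^j\Big(1+(2N+1)^{dJ}\frac{2JN}{p^m}\Big)\le2(C_dt^d)^j .
\end{equation}

Let $Z=\#\{u:x_u\in Q\}$. If $Z>2J+pt^{d-\beta}$, then $Z(Z-1)\cdots(Z-J+1)\ge(pt^{d-\beta}/2)^J$. By \eqref{eq:indep} and Markov's inequality, this has probability at most $2(2C_dt^\beta)^J$. We sum over all dyadic cubes of side $t\in[1/N,t_0]$. Since $\beta J\ge d+1$, the total is at most $1/4$ if $t_0=t_0(d,\beta)$ is small. Outside this event (b) holds. Indeed, a cube of side $t\le t_0/2$ is covered by boundedly many dyadic cubes of side in $[t,2t)$, and for larger cubes (b) is trivial.

We now condition on the event that (a) and (b) hold, which at most doubles all probabilities. Before conditioning, each $x_u$ is uniform. Moreover, if $t\le1$, every pair of points at distance at most $t$ lies in one of $O(t^{-d})$ fixed cubes of side $3t$. So (c) follows from \eqref{eq:indep} with $j=2$.
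\end{proof}

\section{Hausdorff measures from smooth densities}\label{sec:construction}

In this section we assume that
\begin{equation}\label{eq:div}
\sum_{i=1}^\infty a_i=\infty,\qquad\text{where}\quad a_i=\min\Big\{\frac1i,\ \frac{\omega(1/r_i)^2}{\kappa_i^2}\Big\}.
\end{equation}
Our aim is a compact set $E$ with $0<\Haus^h(E)<\infty$ and $\|\Haus^h|_E\|<\infty$.

\subsection{One step of the construction}

\begin{defin}
A \emph{bump sum} is a function with a given finite representation $f=\sum_bA_bw_b$, where $A_b>0$, the function $w_b$ is smooth, $0\le w_b\le1$, and the support of $w_b$ lies in the interior of a closed ball $B_b\subset\Omega$. We call the $B_b$ the balls of $f$. They may overlap. We put $V(f)=\sum_bA_b|B_b|$.
\end{defin}

\begin{prop}\label{prop:step}
Let $f$ be a bump sum and $0<\delta\le1$. There is $\rho\in(0,1]$ such that for every $\eta>0$ there are a bump sum $f'$ and a Borel set $G\subset\Omega$ with the following properties.
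\begin{enumerate}[(i)]
\item $\|f'-f\|\le\eta$ and $V(f')\le(1+\delta)\int f'$.
\item Every ball $B'$ of $f'$ has diameter at most $\eta$ and lies in a ball of $f$. Moreover,
\[
\sum_{B'}h(\diam B')\le V(f)+\eta .
\]
\item $f'(\Omega\setminus G)\le\delta$, and $f'(U)\le(1+3\delta)h(\diam U)$ for all Borel sets $U$ that meet $G$ and satisfy $\diam U\le\rho$.
\item If $h(r)=r^s$ with $0<s<d$, then $f'(U)\le C_{d,s}(\diam U)^s$ for all Borel sets $U$ with $\diam U\le\rho$.
\end{enumerate}
\end{prop}

It will be important that $\rho$ does not depend on $\eta$.

\begin{proof}
Let $v_d$ be the volume of the ball of diameter $1$ centred at the origin. Choose a smooth function $0\le\psi\le1$ supported in the interior of this ball with $\int\psi\ge v_d/(1+\delta)$. Put $\varphi=\psi/\int\psi$ and $\varphi_r(x)=r^{-d}\varphi(x/r)$. For each $b$, fix a smooth function $0\le\widetilde w_b\le1$ that is supported in $B_b$ and equals $1$ on the support of $w_b$. Let $A=1+\sum_bA_b$.

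We use a small number $c\in(0,1/2)$, and an integer $i_0$ that is large in terms of $c$. Both may depend on $f,\delta,\eta$. The symbol $C_f$ denotes constants that may depend on $d,h,\omega,f,\delta$, but not on $c$, $i_0$ or $\eta$.

\smallskip
\textsc{Step 1: Definition of $f'$.}
Call an index $i\ge i_0$ admissible if $a_i\ge i^{-2}$. The sum of $a_i$ over the admissible indices still diverges. For admissible $i$ choose, by Bertrand's postulate, a prime $p_i$ such that
\[
\varepsilon_i:=2^{-i}p_i\in[ca_i,2ca_i],
\]
and put
\[
N_i=\lceil r_i^{-4d}\rceil,\qquad\gamma_i=\omega(1/r_i)2^{-i/2}.
\]
Admissibility and \eqref{eq:radii} give $\omega(1/r_i)\ge1/(di)$. So, if $i_0$ is large,
\begin{equation}\label{eq:sizes}
2^{i/2}\le p_i\le2^i\le N_i,\qquad2^{-i}\le\sqrt c\,\gamma_i .
\end{equation}
Since $\varepsilon_i\le2c$ and $\sum\varepsilon_i=\infty$, there are disjoint finite sets $I_b$ of admissible indices with
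\begin{equation}\label{eq:blocks}
A_b\le\sum_{i\in I_b}\varepsilon_i\le A_b+2c .
\end{equation}
Let $I=\bigcup_bI_b$. For small $c$ we have $\sum_{i\in I}\varepsilon_i\le A$.

Independently for each $i\in I$, take points $x_{i,u}$, $1\le u\le p_i$, from Lemma~\ref{lem:points} with parameters $p_i,N_i$. We use $\beta=(d-s)/2$ if $h(r)=r^s$, and $\beta=1/2$ otherwise. Regard the points as elements of $[0,1)^d$ and define
\[
\nu_i=2^{-i}\sum_{u=1}^{p_i}w_b(x_{i,u})\,\varphi_{r_i}(\cdot-x_{i,u})\quad(i\in I_b),\qquad f'=\sum_{i\in I}\nu_i .
\]
We call the nonzero summands of $\nu_i$ the bumps of level $i$. Each is a multiple of $\psi((\cdot-x_{i,u})/r_i)$, and its ball is the closed ball of diameter $r_i$ centred at $x_{i,u}$. If $i_0$ is large, this ball lies in $B_b$ and $r_i\le\eta$. Thus $f'$ is a bump sum, and the choice of $\psi$ gives $V(f')\le(1+\delta)\int f'$.

\smallskip
\textsc{Step 2: The Fourier estimate.}
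Let $i\in I_b$ and let $w$ be $w_b$ or $\widetilde w_b$. Expanding $x\mapsto w(x)e(-\xi\cdot x)$ in a Fourier series on the unit cube, we find
\[
R_i(\xi):=2^{-i}\sum_uw(x_{i,u})e(-\xi\cdot x_{i,u})-\varepsilon_i\widehat w(\xi)
=2^{-i}\sum_{k\ne0}\widehat w(\xi+k)\sum_ue(k\cdot x_{i,u}).
\]
By \eqref{eq:sizes} we have $\log N_i/\log p_i\lesssim\kappa_i$. For $0<|k|_\infty\le N_i$, Lemma~\ref{lem:points}(a) and the definition of $a_i$ give
\[
2^{-i}\Big|\sum_ue(k\cdot x_{i,u})\Big|\lesssim\kappa_i\sqrt{ca_i}\,2^{-i/2}\le\sqrt c\,\gamma_i .
\]
Also $\sum_k|\widehat w(\xi+k)|\le C_f$. If $|\xi|\le N_i/2$, the terms with $|k|_\infty>N_i$ contribute at most $C_f/N_i$ to $R_i(\xi)$. Hence, by \eqref{eq:sizes},
\begin{equation}\label{eq:R}
|R_i(\xi)|\le C_f\sqrt c\,\gamma_i,\qquad|\xi|\le N_i/2 .
\end{equation}
For $|\xi|>N_i/2$ we use $|R_i|\le2$ together with $r_i|\xi|\ge r_i^{-d}/2\ge2^{i-1}$. Since $|\widehat\varphi(\xi)|\le C_f(1+|\xi|)^{-D-d-1}$, in both ranges we obtain
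\begin{equation}\label{eq:Rphi}
|R_i(\xi)\widehat\varphi(r_i\xi)|\le C_f\sqrt c\,\gamma_i(1+r_i|\xi|)^{-D-d}.
\end{equation}

Next we show that
\begin{equation}\label{eq:sum}
\sum_{i\ge0}\gamma_i(1+r_i|\xi|)^{-D-d}\lesssim g(\xi).
\end{equation}
Put $t=1/(1+|\xi|)$ and choose $q$ with $r_{q+1}<t\le r_q$. For $i>q$ we have $\gamma_i\le\omega(1/t)2^{-i/2}$, and these terms sum to $O(g(\xi))$. For $i\le q$, properties (1) and (2) give $\gamma_i\lesssim(r_i/t)^{D+d/2}g(\xi)$, while $1+r_i|\xi|\ge r_i/t$. By \eqref{eq:radii}, the $i$th term is then
\[
\lesssim(t/r_i)^{d/2}g(\xi)\le2^{-(q-i)/2}g(\xi).
\]
This proves \eqref{eq:sum}.

With $w=w_b$ we have
\[
\widehat\nu_i(\xi)-\varepsilon_i\widehat w_b(\xi)=R_i(\xi)\widehat\varphi(r_i\xi)+\varepsilon_i\widehat w_b(\xi)\big(\widehat\varphi(r_i\xi)-1\big),
\]
and the last term is at most $C_fr_ig(\xi)$ in modulus. Combining \eqref{eq:blocks}, \eqref{eq:Rphi} and \eqref{eq:sum} gives
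\[
\|f'-f\|\le C_f(\sqrt c+r_{i_0}),
\]
which proves (i). Using \eqref{eq:R} with $w=\widetilde w_b$ and $\xi=0$, we also get
\[
\sum_{B'}h(\diam B')\le\sum_b\sum_{i\in I_b}2^{-i}\sum_u\widetilde w_b(x_{i,u})\le V(f)+C_f\sqrt c ,
\]
which proves (ii). Both statements hold for every outcome.

\smallskip
\textsc{Step 3: The density at most points.}
Let $U$ be a Borel set of diameter $t>0$. The isodiametric inequality gives $|U|\le v_dt^d$. So the mass that a single bump of level $i$ assigns to $U$ is at most
\begin{equation}\label{eq:onebump}
2^{-i}\min\{1,(1+\delta)(t/r_i)^d\}\le(1+\delta)\min\{2^{-i},h(t)\}.
\end{equation}
We show that near most points of most bumps, all other bumps together are negligible.

First consider bumps of different levels. Put $F_i=f'-\nu_i$ and let $\mathcal M$ be the centred Hardy--Littlewood maximal operator. The function $F_i$ is independent of $\nu_i$ and has integral at most $A$. By Lemma~\ref{lem:points}(c) we have $\mathbb E\,\nu_i(x)\le2\varepsilon_i$ for all $x$. The weak type inequality therefore yields
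\begin{equation}\label{eq:bad1}
\mathbb E\sum_{i\in I}\nu_i(\{\mathcal MF_i>\lambda\})\le\frac{C_dA^2}{\lambda}\le\frac\delta2
\end{equation}
for a suitable $\lambda=\lambda(d,A,\delta)$. Since $h(t)/t^d\to\infty$, we can choose $\rho\le1$ such that
\begin{equation}\label{eq:rho}
\lambda v_d(2t)^d\le\delta h(t),\qquad0<t\le\rho,
\end{equation}
and such that $A\rho^\beta\le1$. This choice does not involve $\eta$.

For bumps of the same level, put
\[
W_{i,u}=\sum_{v\ne u}\frac{2^{-i}}{h(\max\{r_i,\dist(x_{i,u},x_{i,v})\})}.
\]
By Lemma~\ref{lem:points}(c), by \eqref{eq:radii}, and since $a_i\le1/i$,
\[
\mathbb E\,W_{i,u}\lesssim\varepsilon_i\Big(1+\sum_{q=0}^i2^qr_q^d\Big)\lesssim i\varepsilon_i\lesssim c .
\]
Call the bump with indices $(i,u)$ good if $W_{i,u}\le2^{-d-1}\delta$. The expected total mass of the other bumps is $\lesssim Ac/\delta$, which is at most $\delta/2$ for small $c$.

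Let $G$ be the set of points $z$ that lie in the ball of a good bump, say of level $i$, and satisfy $\mathcal MF_i(z)\le\lambda$ for this $i$. By the last estimate and \eqref{eq:bad1}, there is an outcome with $f'(\Omega\setminus G)\le\delta$. We fix it.

Let $U$ have diameter $t\in(0,\rho]$ and contain a point $z\in G$, with corresponding good bump $(i,u)$. This bump assigns mass at most $(1+\delta)h(t)$ to $U$, by \eqref{eq:onebump}. By \eqref{eq:rho} we have $F_i(U)\le\delta h(t)$. If the ball of another bump $(i,v)$ meets $U$, then $\dist(x_{i,u},x_{i,v})\le2\max\{r_i,t\}$. By \eqref{eq:onebump} and property (1), its mass in $U$ is at most
\[
2h(t)\frac{2^{-i}}{h(\max\{r_i,t\})}\le2^{d+1}h(t)\frac{2^{-i}}{h(\max\{r_i,\dist(x_{i,u},x_{i,v})\})}.
\]
The sum over $v\ne u$ is at most $2^{d+1}W_{i,u}h(t)\le\delta h(t)$. This proves (iii).

\smallskip
\textsc{Step 4: The ball condition.}
Let $h(r)=r^s$, so that $d-\beta=s+\beta$ and $2^{-i}=r_i^s$. In this step the constants depend only on $d$ and $s$. Let $\diam U=t\in(0,\rho]$. By Lemma~\ref{lem:points}(b), the number of bumps of level $i$ whose balls meet $U$ is $\lesssim1+p_i\max\{r_i,t\}^{s+\beta}$.

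If $r_i\le t$, it follows that $\nu_i(U)\lesssim r_i^s+\varepsilon_it^{s+\beta}$. These levels contribute $\lesssim t^s+At^{s+\beta}\le2t^s$. If $r_i>t$, the number of bumps is bounded because $p_ir_i^s=\varepsilon_i\le1$. Then \eqref{eq:onebump} gives $\nu_i(U)\lesssim t^s(t/r_i)^{d-s}$, and the sum over these levels is also $\lesssim t^s$. This proves (iv).
\end{proof}

\subsection{Passing to the limit}

The next lemma transfers mass estimates between measures that are close in norm.

\begin{lem}\label{lem:compare}
There is $K=K(d)\geq1$ such that for all finite positive measures $\nu,\nu'$ on $\Omega$, all Borel sets $U$ and all $0<\tau\le1$,
\[
\nu(U)\le\nu'(U^\tau)+K\tau^{-d}\|\nu-\nu'\|.
\]
\end{lem}

\begin{proof}
We may assume $U\subset\Omega$. Fix a smooth probability density $\phi$ supported in the open ball of radius $1/2$ about the origin, and put $T=\mathbf 1_{U^{\tau/2}}*\tau^{-d}\phi(\cdot/\tau)$. Then $\mathbf 1_U\le T\le\mathbf 1_{U^\tau}$ and $\int|\widehat T|\le2^d\tau^{-d}\int|\widehat\phi|$. Since $g\le1$, Fourier inversion gives $|\int T\dif(\nu-\nu')|\le\|\nu-\nu'\|\int|\widehat T|$.
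\end{proof}

\begin{thm}\label{thm:construction}
Assume \eqref{eq:div}. Then there is a compact set $E\subset\mathbb R^d$ with $0<\Haus^h(E)<\infty$ such that $\mu=\Haus^h|_E$ satisfies $\widehat\mu(\xi)=o(g(\xi))$ as $|\xi|\to\infty$. If $h(r)=r^s$, then in addition $\mu(B(x,r))\le Cr^s$ for some $C$ and all $x$ and $r>0$.
\end{thm}

\begin{proof}
Put $\delta_n=2^{-n}$ and start with a bump sum $f_0$ of positive integral. Given $f_n$, let $\rho_n$ be the number that Proposition~\ref{prop:step} provides for $f_n$ and $\delta_{n+1}$. Decreasing it preserves the conclusions, so we may assume $\rho_n\le\rho_{n-1}/2$ for $n\ge1$. Put $\tau_n=\delta_n\rho_n/4$ and choose $\eta_n>0$ with
\begin{equation}\label{eq:eta}
2K\tau_n^{-d}\eta_n\le\delta_nh(\rho_n/2).
\end{equation}
We also require $2\eta_0<\int f_0$, and $\eta_n\le\eta_{n-1}/2$ for $n\ge1$. Let $f_{n+1}$ and $G_{n+1}$ be given by Proposition~\ref{prop:step} with $\eta=\eta_n$.

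The unions $E_n$ of the balls of $f_n$ form a decreasing sequence of compact subsets of $\Omega$. Let $E=\bigcap_nE_n$. The transforms $\widehat f_n$ converge uniformly, so $f_n$ converges weakly to a positive measure $\mu$ supported on $E$, and
\[
\|\mu-f_n\|\le2\eta_n .
\]
In particular $\mu\ne0$. Since each $\widehat f_n$ is $o(g)$, so is $\widehat\mu$. It remains to identify $\mu$.

Covering $E$ by the balls of $f_{n+1}$ and using (i) and (ii) of Proposition~\ref{prop:step}, we get
\begin{equation}\label{eq:upper}
\Haus^h(E)\le\liminf_{n\to\infty}\Big((1+\delta_n)\int f_n+\eta_n\Big)=\mu(E).
\end{equation}

For the reverse inequality, let $n\ge1$. Lemma~\ref{lem:compare} and \eqref{eq:eta} give $\mu(G_n^{\tau_n})\ge f_n(G_n)-\delta_n$, and hence
\[
\mu(E\setminus G_n^{\tau_n})\le2\eta_n+2\delta_n .
\]
This is summable. So the increasing sets $Z_m=\bigcap_{n\ge m}G_n^{\tau_n}$ satisfy $\mu(E\setminus Z_m)\to0$.

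Let $U$ be a Borel set with $\rho_n/2\le\diam U\le\rho_{n-1}/2$. Then
\[
\diam U^{\tau_n}\le(1+\delta_n)\diam U\le\rho_{n-1},
\]
and Lemma~\ref{lem:compare} and \eqref{eq:eta} give
\begin{equation}\label{eq:transfer}
\mu(U)\le f_n(U^{\tau_n})+\delta_nh(\diam U).
\end{equation}
If $U$ meets $Z_m$ and $n\ge m$, then $U^{\tau_n}$ meets $G_n$. Proposition~\ref{prop:step}(iii) and property (1) then yield
\[
\mu(U)\le\big((1+3\delta_m)(1+\delta_m)^d+\delta_m\big)h(\diam U)\le(1+C_d\delta_m)h(\diam U).
\]
Thus this inequality holds for all Borel sets of diameter in $(0,\rho_{m-1}/2]$ that meet $Z_m$. By a limit it also holds for single points of $Z_m$. Applying it to fine covers of $S\cap Z_m$, where $S\subset E$ is Borel, we obtain $\mu(S\cap Z_m)\le(1+C_d\delta_m)\Haus^h(S)$. Letting $m\to\infty$ gives $\mu(S)\le\Haus^h(S)$. We apply this to both $S$ and $E\setminus S$ and compare with \eqref{eq:upper}. It follows that $\mu=\Haus^h|_E$.

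Finally, let $h(r)=r^s$. Then \eqref{eq:transfer} and Proposition~\ref{prop:step}(iv) give $\mu(U)\lesssim(\diam U)^s$ whenever $0<\diam U\le\rho_0/2$. For larger sets the required bound follows from the finiteness of $\mu$.
\end{proof}

\section{Slowly decaying gauges}\label{sec:obstruction}

If $h$ tends to zero very slowly, high moments of $\widehat\mu$ give an obstruction that the second moment does not detect. The argument follows the moment method used for lower bounds on power sums, see \cite[Chapter 5]{Montgomery}.

\begin{prop}\label{prop:obstruction}
Suppose that $(\kappa_i)$ is eventually nondecreasing and that $\sum_i1/\kappa_i<\infty$. If a finite positive measure $\mu$ satisfies \eqref{eq:gauge}, then $\mu(E)=0$ for every Borel set $E$ with $\Haus^h(E)<\infty$.
\end{prop}

\begin{proof}
In this proof the constants may depend on $\mu$. We may assume that $\mu$ is a probability measure. By \eqref{eq:gauge} and property (1), we have $|\widehat\mu(\xi)|^2\le C_0h(1/(1+|\xi|))$ for all $\xi$. Since $\kappa_i\to\infty$, every large $i$ satisfies $\kappa_i\ge2$ and $\kappa_i\ge\kappa_j$ for all $j\le i$. For such $i$,
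\begin{equation}\label{eq:gaps}
r_i/r_j\le2^{-(i-j)\kappa_i},\qquad0\le j\le i .
\end{equation}

Let $1\le n\le\kappa_i/2$ be an integer and put $a=n\sqrt d\,r_i$. Let $X_1,\dots,X_n,X_1',\dots,X_n'$ be independent with law $\mu$, and put $Y=\sum_l(X_l-X_l')$. Then
\[
\mathbb E\,e^{-\pi|Y|^2/a^2}=a^d\int|\widehat\mu(\xi)|^{2n}e^{-\pi a^2|\xi|^2}\dif\xi .
\]
The region $1+|\xi|\ge1/r_i$ contributes at most $(C_02^{-i})^n$. For $1\le j\le i$, the region $1/r_{j-1}\le1+|\xi|<1/r_j$ contributes, by \eqref{eq:gaps},
\[
\lesssim(a/r_j)^d(2C_02^{-j})^n\lesssim n^d(2C_02^{-i})^n2^{-(i-j)(\kappa_i-n)}.
\]
Since $\kappa_i-n\ge1$, there is $C_1$, independent of $i$ and $n$, such that
\begin{equation}\label{eq:moment}
\mathbb E\,e^{-\pi|Y|^2/a^2}\le(C_12^{-i})^n .
\end{equation}

Partition $\mathbb R^d$ into a grid of cubes of side $r_i$, and let $m_1\ge m_2\ge\cdots$ list their nonzero masses, followed by zeros if the list is finite. Consider the event that $X_1,\dots,X_n$ lie in distinct cubes and that $X_1',\dots,X_n'$ lie in the same cubes in some order. On this event $|Y|\le a$. Its probability is
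\[
n!\sum_{l_1,\dots,l_n\text{ distinct}}m_{l_1}^2\cdots m_{l_n}^2\ge n!\Big(\sum_{l\ge n}m_l^2\Big)^n ,
\]
as one sees by summing over one index at a time. With \eqref{eq:moment} and $n!\ge(n/e)^n$, this gives
\begin{equation}\label{eq:tail}
\sum_{l\ge n}m_l^2\lesssim\frac{2^{-i}}n .
\end{equation}
The case $n=1$ shows that $m_1\lesssim2^{-i/2}$. Now take $n=n_i=\min\{\lfloor\kappa_i/2\rfloor,i^2\}$ and fix $\varepsilon>0$. By \eqref{eq:tail}, the union $H_i$ of the cubes of mass greater than $\varepsilon2^{-i}$ satisfies
\[
\mu(H_i)\le n_im_1+\frac{2^i}\varepsilon\sum_{l\ge n_i}m_l^2\lesssim i^22^{-i/2}+\frac1{\varepsilon n_i}.
\]
This is summable in $i$. So the sets $Z_m=\mathbb R^d\setminus\bigcup_{i\ge m}H_i$ satisfy $\mu(Z_m)\to1$.

A set $U$ with $r_{i+1}<\diam U\le r_i$ meets at most $3^d$ cubes of the $i$th grid. If $i\ge m$, it follows that $\mu(U\cap Z_m)\le2\cdot3^d\varepsilon\,h(\diam U)$. Hence $\mu(E\cap Z_m)\le2\cdot3^d\varepsilon\,\Haus^h(E)$. Letting first $m\to\infty$ and then $\varepsilon\to0$ completes the proof.
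\end{proof}

\section{Application: Fourier decay on sets of finite Hausdorff measure}

We first specialize to power gauges, where Theorem~\ref{thm:construction} matches the obstruction \eqref{eq:energy}.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $0<s<d$, and let $\omega$ satisfy property (2). The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\int_1^\infty\omega(t)^2\dif t/t=\infty$.
\item There is a compact $s$-set $E\subset\mathbb R^d$ such that $\mu=\Haus^s|_E$ satisfies
\[
\widehat\mu(\xi)=o\big(|\xi|^{-s/2}\omega(|\xi|)\big)\quad\text{as }|\xi|\to\infty,\qquad\sup_{x,r}\frac{\mu(B(x,r))}{r^s}<\infty .
\]
\item Some Borel set of $\sigma$-finite $\Haus^s$ measure carries a nonzero finite positive measure $\mu$ with $\widehat\mu(\xi)=O(|\xi|^{-s/2}\omega(|\xi|))$ as $|\xi|\to\infty$.
\end{enumerate}
In particular, for every $0<s<d$ there is a compact $s$-set whose Hausdorff measure satisfies \eqref{eq:endpoint}.
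\end{thm}

\begin{proof}
Assume (i) and let $h(r)=r^s$. Then $a_i=\min\{1/i,b_i\}$ with $b_i=s^2\omega(2^{i/s})^2$. The sequence $(b_i)$ is nonincreasing, and $\sum b_i=\infty$ by (i). Cauchy's condensation test gives $\sum_k2^kb_{2^k}=\infty$. Therefore
\[
\sum_k2^ka_{2^k}=\sum_k\min\{1,2^kb_{2^k}\}=\infty ,
\]
and a second use of the test gives \eqref{eq:div}. Now (ii) follows from Theorem~\ref{thm:construction}.

It is clear that (ii) implies (iii). If (iii) holds and (i) fails, then $\int|\widehat\mu|^2|\xi|^{s-d}\dif\xi<\infty$, so $\mu$ has finite $s$-energy. On the other hand, $\mu$ charges some compact set of finite $\Haus^s$ measure. Its restriction to that set has finite energy as well. This is impossible, because such a set has zero $s$-capacity.
\end{proof}

After normalizing $\mu$ and dilating $E$, we may take $\mu$ to be a probability measure and $C=1$ in \eqref{eq:endpoint}. The choice $\omega(t)=(1+\log t)^{-1/2}$ gives a pointwise bound that implies $\widehat\mu\in L^{2d/s}$.

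We turn to the second problem of Fraser and Nguyen.

\begin{thm}\label{thm:gauges}
Let $h$ satisfy property (1).
\begin{enumerate}[(i)]
\item If $\sum_i\min\{1/i,\kappa_i^{-2}\}=\infty$, then there is a compact set $E$ with $0<\Haus^h(E)<\infty$ such that $\mu=\Haus^h|_E$ satisfies \eqref{eq:gauge}. This applies whenever $h(r)\le r^\varepsilon$ for some $\varepsilon>0$ and all small $r$.
\item If $(\kappa_i)$ is eventually nondecreasing and $\sum_i\kappa_i^{-1}<\infty$, then no Borel set of $\sigma$-finite $\Haus^h$ measure carries a nonzero finite positive measure satisfying \eqref{eq:gauge}.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion of (i) is Theorem~\ref{thm:construction} with $\omega=1$. If $h(r)\le r^\varepsilon$ for small $r$, then $\kappa_i\le1/\varepsilon$ for large $i$, so the series diverges. Part (ii) follows from Proposition~\ref{prop:obstruction}.
\end{proof}

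\begin{rem}
Part (i) covers $r^s\log^b(1/r)$ for $0<s<d$ and every real $b$, and $r^d\log^b(1/r)$ for $b>0$. Part (ii) covers $\log^{-b}(1/r)$ for $b>0$. Here the formulas are meant for small $r$ and up to a constant factor. For $h(r)=\exp(-\log^\theta(1/r))$ with $0<\theta<1$, the number $\kappa_i$ is comparable to $i^{1/\theta-1}$. So \eqref{eq:gauge} can be achieved when $\theta\ge2/3$ and cannot be achieved when $\theta<1/2$.

We do not decide the range $1/2\le\theta<2/3$. The gap comes from the factor $\log N/\log p$ in Lemma~\ref{lem:points}(a), since the moment argument of Section~\ref{sec:obstruction} only forces its square root.
\end{rem}

\end{document}
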